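# A short proof of fixed-point elimination in intuitionistic propositional logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghilardi, Gouveia and Santocanale gave an algorithm that eliminates least and greatest fixed points from intuitionistic propositional formulas, together with bounds on the number of iterations needed to reach them. We prove their theorem by one short induction, using only monotonicity and replacement of equivalents. The proof gives a bound that is optimal in general: if $x$ is positive in $\varphi$ and $\varphi$ has at most $n$ implication signs, then $\mu x.\varphi=\varphi^{n+1}(\bot)$.

## 1. The theorem and its history

### Notation

Formulas are built from variables, $\top$ and $\bot$ by $\wedge,\vee,\to$. We write $\vdash$ for derivability in the intuitionistic propositional calculus (IPC) and $\equiv$ for interderivability.

Fix a variable $x$. Let $\psi(\gamma)$ be the result of substituting $\gamma$ for $x$ in $\psi$, and put $\psi^0(\gamma)=\gamma$ and $\psi^{k+1}(\gamma)=\psi(\psi^k(\gamma))$. A formula is *positive* (*negative*) in $x$ if every occurrence of $x$ lies in the antecedent of an even (odd) number of implications. Formulas without $x$ are both.

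The *$\mu$-formulas* are obtained by also allowing $\mu x.\varphi$ and $\nu x.\varphi$, for any variable $x$ in which $\varphi$ is positive. In a Heyting algebra, these denote the least $h$ with $\varphi(h)\le h$ and the greatest $h$ with $h\le\varphi(h)$. The algebra need not be complete, so the existence of these elements is part of what must be proved.

Let $S$ be a finite set of negative formulas, which we call *guards*. A formula is *built over $S$* if it is generated by the grammar

$$\psi\ ::=\ x\ \mid\ \beta\ \mid\ \psi\wedge\psi\ \mid\ \psi\vee\psi\ \mid\ \alpha\to\psi\qquad(x\text{ not in }\beta,\quad \alpha\in S).$$

Such formulas are positive. Conversely, every positive formula $\varphi$ is, as it stands, built over some $S$. To find $S$, descend from the root of $\varphi$ through $\wedge$, $\vee$ and the right side of $\to$, stop at $x$ and at subformulas without $x$, and collect the antecedents passed on the way. Then $|S|$ is at most the number of implication signs in $\varphi$.

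### Statement

**Theorem.** *Let $\varphi$ be a positive formula, built over a set of $n$ guards.*

**(a)** $\varphi^{n+1}(\bot)\equiv\varphi^{n+2}(\bot)$.

**(b)** *In every Heyting algebra and under every valuation, $\mu x.\varphi$ and $\nu x.\varphi$ exist, and*

$$\mu x.\varphi=\varphi^{n+1}(\bot),\qquad \nu x.\varphi=\varphi(\top).$$

**(c)** *Applied from the inside out, these two equations effectively transform every $\mu$-formula into a fixed-point-free formula that is equivalent to it in all Heyting algebras.*

**(d)** *For every $n$ there is such a $\varphi$, with exactly $n$ implication signs, for which $\varphi^n(\bot)\not\equiv\varphi^{n+1}(\bot)$. So the bound is optimal, and no uniform bound exists.*

### Previous proofs

Four routes to the definability of these fixed points are known.

1. **Periodicity.** Ruitenburg [8] proved that every formula satisfies $\varphi^N(x)\equiv\varphi^{N+2}(x)$ for some $N$. His proof gives $N\le 2m+2$, where $m$ is the size of $\varphi$ (see [2, §2]). It is an intricate syntactic argument, mechanized by Litak [4]. Ghilardi and Santocanale [3] gave a second proof, using duality and bounded bisimulations.

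2. **Modal semantics.** Mardaev [5, 6] proved the definability of least fixed points by semantic methods, through translations into the modal logics Grz and S4.

3. **Uniform interpolation.** Pitts' theorem [7] provides propositional quantifiers, from which both fixed points can be defined [1, §5].

4. **The elimination procedure.** Ghilardi, Gouveia and Santocanale [1, 2] split the occurrences of $x$ into two kinds and pass to a conjunctive normal form, which may be exponentially larger. They then treat "disjunctive" and "weakly negative" formulas by separate methods. The argument uses strong and inflating maps and the diagonal, rolling and Bekić identities. A further series of lemmas gives convergence bounds. In [1] these have the form $n+1$ for the two special classes and are exponential in general. The journal version [2] improves them for strongly positive formulas.

### What is new

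The contribution is the proof of (a), which treats all positive formulas at once and yields the elimination procedure and the bound together. It needs no normal form, fixed-point calculus, Kripke semantics or interpolation, and it uses none of the results above.

It also extends to all positive formulas the optimal bound that [1] proves for disjunctive formulas. I have not seen this general bound stated before, though I know [5, 6] only through the accounts in [1, 2, 4]. The equation for $\nu$ and the example for (d) are from [1], and are reproved here.

Replacing a subformula by $\top$ in order to apply an induction hypothesis is a familiar step from the de Jongh–Sambin fixed-point theorem [9]. Ruitenburg's proof also uses a count of subformulas that drops when hypotheses are added. The point here is the choice of hypothesis: a guard assumed at one iterate holds at all earlier iterates.

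Section 2 proves (a)–(c). Section 3 proves (d) and recovers the finer results of [1] on the two special classes.

## 2. The proof

We use two textbook facts, both immediate by induction on $\psi$.

* **Replacement.** $\gamma\leftrightarrow\delta\ \vdash\ \psi(\gamma)\leftrightarrow\psi(\delta)$.
* **Monotonicity.** If $\gamma\vdash\delta$, then $\psi(\gamma)\vdash\psi(\delta)$ for positive $\psi$, and $\psi(\delta)\vdash\psi(\gamma)$ for negative $\psi$.

For the positive formula $\varphi$ under discussion, write $a_k=\varphi^k(\bot)$. By monotonicity, $a_k\vdash a_{k+1}$ for all $k$.

**Lemma.** *Let $\alpha$ be negative and suppose that $\alpha\vdash\varphi\leftrightarrow\sigma$. If $\sigma^n(\bot)\equiv\sigma^{n+1}(\bot)$, then*

$$\alpha(a_n)\ \vdash\ a_n\leftrightarrow a_{n+1}.\tag{1}$$

*Proof.* Assume $\alpha(a_n)$. Since $\alpha$ is negative, for every $k\le n$ we have $\alpha(a_k)$, and hence $a_{k+1}\leftrightarrow\sigma(a_k)$. By repeated replacement, $a_k\leftrightarrow\sigma^k(\bot)$ for all $k\le n+1$. The cases $k=n$ and $k=n+1$ give $a_n\leftrightarrow a_{n+1}$. ∎

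**Proof of (a).** We use induction on $n$. Let $\varphi$ be built over $S$, with $|S|=n$.

First, (1) holds for every $\alpha\in S$. For $n=0$ there is nothing to check. Otherwise, obtain $\sigma$ by omitting every step $\psi\mapsto(\alpha\to\psi)$ from the construction of $\varphi$. Then $\alpha\vdash\varphi\leftrightarrow\sigma$, and $\sigma$ is built over $S\setminus\{\alpha\}$. By the induction hypothesis $\sigma^n(\bot)\equiv\sigma^{n+1}(\bot)$, so the Lemma applies.

Second, every $\psi$ built over $S$ satisfies

$$\psi(a_{n+1})\ \vdash\ \psi(a_n)\vee a_{n+1}.\tag{2}$$

This is trivial for $x$ and for formulas without $x$, and it is preserved by $\vee$ and, by distributivity, by $\wedge$. For $\psi=\alpha\to\chi$, assume $\psi(a_{n+1})$ and $\alpha(a_n)$. By (1) and replacement we get $\psi(a_n)$, and then $\chi(a_n)$ by modus ponens. Discharging $\alpha(a_n)$ gives $\psi(a_{n+1})\vdash\psi(a_n)$, which proves (2).

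For $\psi=\varphi$, (2) reads $a_{n+2}\vdash a_{n+1}\vee a_{n+1}$. ∎

**Proof of (b).** Fix a Heyting algebra and a valuation of the variables other than $x$, so that $\varphi$ defines a monotone map. By (a) and soundness, $a_{n+1}$ is a fixed point. If $\varphi(h)\le h$, then $a_k\le h$ for all $k$, by induction on $k$. Hence $\mu x.\varphi=a_{n+1}$.

Since $\varphi(\top)\vdash\top\leftrightarrow\varphi(\top)$, replacement gives $\varphi(\top)\vdash\varphi(\varphi(\top))$. If $h\le\varphi(h)$, then $h\le\varphi(\top)$. Hence $\nu x.\varphi=\varphi(\top)$. ∎

**Proof of (c).** Let the translation $t$ fix variables and constants and commute with the connectives. If $t(\chi)=\varphi$, put

$$t(\nu x.\chi)=\varphi(\top),\qquad t(\mu x.\chi)=\varphi^{n+1}(\bot),$$

where $n$ is the number of guards collected from $\varphi$ as in Section 1.

Substitution at positive positions changes the polarity of no occurrence. So, by induction, $t$ preserves positivity and negativity in each free variable. In particular, $\varphi$ is positive in $x$ in the two clauses above. By (b) and a second induction, every $\mu$-formula has a value in every Heyting algebra, equal to that of its translation. ∎

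Thus the two equations in (b) axiomatize the fixed-point operators over IPC, and any decision procedure for IPC decides validity of $\mu$-formulas. When subformulas are shared, $\varphi^{n+1}(\bot)$ consists of $n+1$ copies of $\varphi$. Eliminating one fixed point from an arbitrary positive formula therefore gives an output of at most quadratic size in this representation.

## 3. Optimality and refinements

### 3.1. Proof of (d)

Following [1], take

$$\varphi=q\vee(p_1\to x)\vee\dots\vee(p_n\to x).$$

Work in the Heyting algebra of upward closed families of subsets of $I=\{1,\dots,n\}$. Interpret $q$ as $\{I\}$ and $p_i$ as $\{s: i\in s\}$. Then $s\in(p_i\to U)$ if and only if $s\cup\{i\}\in U$.

Let $U_k=\{s:|I\setminus s|<k\}$, so that $U_0=\bot$. The set $I$ lies in both $\varphi(U_k)$ and $U_{k+1}$. A set $s\ne I$ lies in $\varphi(U_k)$ exactly when $|I\setminus s|-1<k$. Hence $\varphi(U_k)=U_{k+1}$, and so $\varphi^k(\bot)=U_k$. The empty set lies in $U_{n+1}$ but not in $U_n$. ∎

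### 3.2. Disjunctive formulas

In [1], a formula is *disjunctive* if it is generated by

$$\psi::=x\mid\beta\vee\psi\mid\psi\vee\beta\mid\alpha\to\psi\mid\psi\vee\psi,$$

where the *heads* $\alpha$ and the *sides* $\beta$ do not contain $x$.

**Corollary 1** ([1]). *Let $\varphi$ be disjunctive with $n$ distinct heads. Let $A$ be the conjunction of its heads and $B$ the disjunction of its sides. Then $\mu x.\varphi=\varphi^{n+1}(\bot)=A\to B$.*

*Proof.* The first equation is (b), with the heads as guards.

Put $m=\mu x.\varphi$. Every $\psi$ in the construction of $\varphi$ satisfies $x\vdash\psi$ and $\psi\vdash\varphi$, so $\psi(m)=m$. Hence $\beta\le m$ for each side and $(\alpha\to m)=m$ for each head. It follows that $(A\to B)\le(A\to m)=m$.

Conversely, $d=A\to B$ satisfies $\beta\le d$ for each side and $(\alpha\to d)=d$ for each head. So $\varphi(d)=d$, and $m\le d$. ∎

### 3.3. Weakly negative formulas

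For these formulas, [1] bounds the number of iterations by a different parameter. The same Lemma gives this bound too.

**Corollary 2** ([1]). *Let $\varphi=\theta(\alpha_1,\dots,\alpha_n)$, where each $\alpha_i$ is negative in $x$, and $\theta(y_1,\dots,y_n)$ is negative in each $y_i$ and does not contain $x$. Then $\mu x.\varphi=\varphi^{n+1}(\bot)=\theta(\vec v)$, where $\vec v$ is the greatest solution of the system $y_i=\alpha_i(\theta(\vec y))$, $1\le i\le n$.*

*Proof.* We show $a_{n+1}\equiv a_{n+2}$ by induction on $n$. The case $n=0$ is trivial. Given $i$, let $\sigma$ be the formula obtained by substituting $\top$ instead of $\alpha_i$ for $y_i$. It has the same form with $n-1$ in place of $n$, and $\alpha_i\vdash\varphi\leftrightarrow\sigma$. The induction hypothesis, the Lemma and replacement give $\alpha_i(a_n)\vdash\alpha_i(a_{n+1})$. The converse holds by monotonicity. Substituting these $n$ equivalences into $\theta$ gives $a_{n+1}\equiv a_{n+2}$, so $m=a_{n+1}$ is the least fixed point.

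The tuple $v_i=\alpha_i(m)$ satisfies $\theta(\vec v)=m$, so it solves the system. If $\vec w$ is any solution, then $\theta(\vec w)$ is a fixed point of $\varphi$. Hence $m\le\theta(\vec w)$, and $w_i=\alpha_i(\theta(\vec w))\le\alpha_i(m)=v_i$. ∎

### 3.4. Arbitrary starting points

The same bound holds in Ruitenburg's theorem for positive formulas, where it is again optimal by (d).

**Corollary 3.** *If $\varphi$ is built over a set of $n$ guards, then $\varphi^{n+1}(x)\equiv\varphi^{n+2}(x)$.*

*Proof.* Let $z$ be a fresh variable and put $\tau=\varphi(z\vee x)$. This formula is built over the $n$ guards $\alpha(z\vee x)$, and $\tau(\bot)\equiv\varphi(z)$.

Assume $\varphi(\top)$. Replacement gives $\gamma\to\varphi(\gamma)$ for every $\gamma$. Hence $z\to\varphi^k(z)$, and so $\tau(\varphi^k(z))\leftrightarrow\varphi^{k+1}(z)$. By induction, $\tau^k(\bot)\leftrightarrow\varphi^k(z)$ for all $k\ge1$.

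Applying (a) to $\tau$, we obtain $\varphi(\top)\vdash\varphi^{n+1}(z)\leftrightarrow\varphi^{n+2}(z)$. Both sides of this biconditional imply $\varphi(\top)$ by monotonicity, so the assumption can be dropped. Finally, substitute $x$ for $z$. ∎
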